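\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\offdiag}{offdiag}
\DeclareMathOperator{\tridiag}{tridiag}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\m}[1]{\begin{bmatrix}#1\end{bmatrix}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ones}{\bs{1}}
\newcommand{\zeros}{\bs{0}}
\newcommand{\ur}{\mathrm{u}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{A short proof of the componentwise stability\\ of Cyclic Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

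\begin{abstract}
Cyclic Reduction solves the quadratic matrix equations that arise from quasi-birth-death processes and Markov-modulated Brownian motion. Nguyen and Poloni showed that $k$ steps of a subtraction-free implementation on $n\times n$ blocks have a componentwise relative error $O(n^42^k\ur)$, to first order in the machine precision $\ur$. We give a short, self-contained proof of their bound. We read the whole computation, including the inner GTH solves, as one Gaussian elimination on one linear system, in which rounding perturbs a single equation at a time. An explicit formula bounds the effect of each such perturbation. Neither the error analysis of the GTH algorithm nor the perturbation theory of censored Markov chains is needed. The proof drops no higher-order terms, and it improves the bound to $O(n^32^k\ur)$.
\end{abstract}

\section{Introduction}

The steady state of a quasi-birth-death process is determined by nonnegative solutions of the matrix equations
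\begin{equation} \label{eq:qme}
A-BG+CG^2=0, \qquad R^2A-RB+C=0,
\end{equation}
where $A,C\in\mathbb{R}^{n\times n}$ are nonnegative and $B$ is an M-matrix. Cyclic Reduction (CR) is a standard method for computing them~\cite{BLM05}. The entries of these solutions can differ by many orders of magnitude, and one would like each of them to have a small relative error.

Nguyen and Poloni~\cite{NP16} reduced the computation of the invariant density of a Markov-modulated Brownian motion to~\eqref{eq:qme}. They solved the resulting equation with a version of CR that avoids subtractions by means of the GTH algorithm~\cite{GTH85,AXY02}. Their main result~\cite[Section~4.3]{NP16} is that this method is componentwise stable. If $S_k$ collects the iterates after $k$ steps and $\wt S_k$ their computed values, then, to first order in the machine precision $\ur$,
\begin{equation} \label{eq:NP}
\abs{\wt S_k-S_k}\leq n2^k(\psi(n)+n+2)\ur\, S_k, \qquad \psi(n)=\tfrac23(2n+5)(n+2)(n+3).
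\end{equation}
The difficulty lies in the factor $2^k$. One inversion can amplify relative errors by about $2n$, so following the errors from each step to the next gives a factor like $(2n)^k$, even though nothing is subtracted.

The proof in~\cite{NP16} has four ingredients. The iterates, together with an auxiliary sequence, are identified with blocks of a censored Markov chain. A perturbation bound for censoring is imported from~\cite{NP15}. The error of a single step is bounded with the GTH error theorem~\cite{OC93,AXY02}, which is where $\psi(n)$ comes from. Finally, a first-order telescoping sum combines the steps. Later work contains accurate algorithms for related equations~\cite{LXL20,GLL22}, a single-step analysis of CR for matrix square roots~\cite{BIMM26}, software~\cite{INP26}, and a derivation of the underlying perturbation theory from the all-minors matrix-tree theorem~\cite{NKP25}. We know of no other proof of~\eqref{eq:NP}.

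In this paper we prove~\eqref{eq:NP} directly from the model of floating-point arithmetic. We concentrate on the multipliers $B_k^{-1}A_k$ and $B_k^{-1}C_k$, since the iterates follow from them by sums and products alone. The multipliers form the middle block of the solution of a block tridiagonal linear system, and the algorithm is a sequence of row operations on this system. An exact row operation does not change the solution. Rounding its result changes one equation, and this changes the solution by at most twice as much, \emph{whatever the size of the system}. It then remains to count the row operations. Because the GTH eliminations are counted along with all the others, they need no error theorem of their own, and a factor $n$ is saved.

Several of the ideas are borrowed. CR originated as an elimination method for block tridiagonal systems~\cite{BGN70}, and obtaining the factor $2^k$ from the size of such a system is the idea of~\cite{NP15,NP16}. Alternating exact eliminations with entrywise perturbations is O'Cinneide's approach to the GTH algorithm~\cite{OC93}; see also~\cite{OW96} for a block version. Perturbing a Markov chain one row at a time is a known device as well. It is applied to hitting probabilities in the proof of~\cite[Theorem~3.4]{BL16}, and our Lemma~\ref{lem:one} is a quantitative form of it. What we add is the observation that this lemma suffices for the entire analysis of CR.

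Section~\ref{sec:prelim} describes the algorithm and the arithmetic, and Section~\ref{sec:stability} contains the proof. In Section~\ref{sec:mmbm} we treat the computations that precede and follow CR in the Brownian motion application.

\section{Assumptions and preliminaries} \label{sec:prelim}

\subsection{Cyclic Reduction}

Inequalities and absolute values are meant entry by entry, also for tuples of matrices. We write $\ones$ for a vector of ones, and $\offdiag(M)$ for the matrix $M$ with its diagonal set to zero. We assume that $A,B,C\in\mathbb{R}^{n\times n}$ satisfy the following conditions.
\begin{description}
\item[A1] $A\geq0$, $C\geq 0$ and $\offdiag(B)\leq 0$.
\item[A2] $(A-B+C)\ones=\zeros$.
\item[A3] In the directed graph of the bi-infinite matrix $\tridiag(A,-B,C)$, infinitely many vertices can be reached from each vertex.
\end{description}
These are implied by Assumptions A4--A6 of~\cite{NP16}, where the bi-infinite matrix is irreducible. There is no condition on the drift.

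Starting from $A_0=A$, $B_0=\wh B_0=B$ and $C_0=C$, each step of CR forms the \emph{multipliers}
\[
H_k=\m{H_k^- & H_k^+}=B_k^{-1}\m{A_k & C_k}
\]
and sets
\begin{align*}
A_{k+1}&=A_kH_k^-, & B_{k+1}&=B_k-A_kH_k^+-C_kH_k^-,\\
C_{k+1}&=C_kH_k^+, & \wh B_{k+1}&=\wh B_k-C_kH_k^-.
\end{align*}
The invertibility of $B_k$ will be a byproduct of Lemma~\ref{lem:mult}. The identities
\begin{equation} \label{eq:rowsums}
B_k\ones=(A_k+C_k)\ones,\qquad \wh B_k\ones=(A_0+C_k)\ones
\end{equation}
hold for $k=0$ by A2. They pass from $k$ to $k+1$ because the first one gives $H_k^-\ones+H_k^+\ones=\ones$. So the diagonals of $B_k$ and $\wh B_k$ need not be stored, and the state of the iteration is
\[
S_k=(A_k,N_k,\wh N_k,C_k),\qquad N_k=-\offdiag(B_k),\quad \wh N_k=-\offdiag(\wh B_k).
\]

\subsection{Triplet representations and the subtraction-free step}

Specifying a matrix by its off-diagonal entries and its row sums is known as giving a \emph{triplet representation} (with respect to the vector $\ones$). The GTH algorithm is Gaussian elimination on this representation: the row sums are updated along with the rows, and each pivot is rebuilt from them.

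Algorithm~\ref{algo:step} is one step of~\cite[Algorithm~1]{NP16}, with the GTH solver~\cite[Algorithm~1]{NP15} written out. We have chosen signs so that all variables are nonnegative, and placed the forward substitution inside the elimination loop.

\begin{algorithm}[ht]
\KwIn{$S_k=(A_k,N_k,\wh N_k,C_k)$}
\KwOut{$H=H_k$ and $S=S_{k+1}$}
$T\gets N_k$;\quad $Z\gets\m{A_k & C_k}$;\quad $\bs w\gets(A_k+C_k)\ones$\nllabel{l:init}\;
\For{$p=1,\dots,n$\nllabel{l:loop}}{
  $s_p\gets w_p+\sum_{j>p}T_{pj}$\nllabel{l:pivot}\;
  \For{$i=p+1,\dots,n$}{
    $\mu\gets T_{ip}/s_p$;\quad $T_{ip}\gets0$;\quad $w_i\gets w_i+\mu w_p$\nllabel{l:mu}\;
    $Z_{i,:}\gets Z_{i,:}+\mu Z_{p,:}$;\quad $T_{ij}\gets T_{ij}+\mu T_{pj}$ for $j>p$, $j\neq i$\nllabel{l:row}\;
  }
}
\For{$p=n,\dots,1$}{
  $H_{p,:}\gets\bigl(Z_{p,:}+\sum_{j>p}T_{pj}H_{j,:}\bigr)/s_p$\nllabel{l:back}\;
}
split $H=\m{H^- & H^+}$ into two square blocks\;
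$S\gets\bigl(A_kH^-,\ \offdiag(N_k+A_kH^++C_kH^-),\ \offdiag(\wh N_k+C_kH^-),\ C_kH^+\bigr)$\nllabel{l:out}\;
\caption{One subtraction-free step of Cyclic Reduction.} \label{algo:step}
\end{algorithm}

\subsection{Counting rounding errors} \label{sec:rules}

As in~\cite{NP15,NP16}, each machine operation returns the exact result multiplied by $1+\delta$, with $\abs{\delta}\leq\ur<1$. For nonnegative numbers, matrices or tuples $x,y$ and $r\geq0$, we write
\[
x\sim_r y \quad\text{if}\quad (1-\ur)^r\,y\leq x\leq(1-\ur)^{-r}\,y,
\]
and say that $x$ is \emph{within $r$} of $y$. This is a variant of the usual relative error counters~\cite[Chapter~3]{Hig02}. The relation is symmetric and preserves zero patterns, and it obeys the following rules.
\begin{itemize}
\item If $x\sim_r y\sim_{r'} z$, then $x\sim_{r+r'}z$.
\item An exact sum inherits the largest index of its terms. In an exact product or quotient, the indices add.
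\item Each rounding adds $1$ to the index.
\end{itemize}

\section{Componentwise stability} \label{sec:stability}

\subsection{Perturbing one equation}

Split a finite set of states into an \emph{interior} $\mathcal I$ and a \emph{boundary} $\mathcal J$. We consider linear systems
\begin{equation} \label{eq:sys}
\sum_{j\neq i}t_{ij}(x_i-x_j)=b_i,\qquad i\in\mathcal I,
\end{equation}
with \emph{weights} $t_{ij}\geq0$, right-hand sides $b_i\geq0$, and prescribed values $x_j\geq0$ for $j\in\mathcal J$. Thus an equation has this form when its off-diagonal coefficients are nonpositive, all its coefficients sum to zero, and its right-hand side is nonnegative. We call the system \emph{nonsingular} if the matrix of the interior unknowns is nonsingular.

We recall the minimum principle: \emph{the system is nonsingular if and only if a path of positive weights leads from each interior state to $\mathcal J$, and in that case its solution is nonnegative.} Indeed, if the paths exist, then by~\eqref{eq:sys} a negative minimum of a solution would propagate along a path to $\mathcal J$, which is impossible. Applying this to $\pm x$ with zero data shows nonsingularity. Conversely, if some states cannot reach $\mathcal J$, their equations involve only those states and annihilate constants, so they are linearly dependent.

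\begin{lemma} \label{lem:one}
In a nonsingular system~\eqref{eq:sys}, replace the weights and the right-hand side of one equation by numbers within $r$ of them. Then the new system is nonsingular, and its solution is within $2r$ of the old one.
\end{lemma}
\begin{proof}
The paths are unchanged, so the new system is nonsingular. Let $i$ be the modified equation. Delete it and move $i$ to the boundary. Let $f$ solve this smaller system with the original data and $f_i=0$. Let $g$ solve it with $b=0$, with $g=1$ on $\mathcal J$, and with $g_i=0$. By the minimum principle, $f$, $g$ and $1-g$ are nonnegative, and they do not depend on equation~$i$.

The equations other than $i$ say that $x_j=f_j+(1-g_j)x_i$ for all $j$. Inserting this in equation $i$ gives
\[
x_i=\frac{b_i+\sum_{j\neq i}t_{ij}f_j}{\sum_{j\neq i}t_{ij}g_j},
\]
where the denominator is nonzero by unique solvability. The numerator and the denominator each change within $r$. Hence $x_i$ changes within $2r$, and so does every $x_j=f_j+(1-g_j)x_i$.
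\end{proof}

\subsection{Rounding errors in a CR step}

Run Algorithm~\ref{algo:step} in machine arithmetic on nonnegative data. Row $p$ of $T$ and $Z$ is final when $s_p$ is computed, and at that time $T_{pj}=0$ for $j\leq p$. Let
\[
\sigma_p=Z_{p,:}\ones+\sum_{j>p}T_{pj}
\]
be the exact sum of the numbers stored in this row. By the \emph{ideal} version of a line of the algorithm, we mean that line executed without rounding and with $\sigma_p$ in place of $s_p$.

\begin{lemma} \label{lem:local}
As long as no division by zero has occurred, the following hold.
\begin{enumerate}
\item $s_p\sim_{2n+3p-4}\sigma_p$.
\item Row $i$ of $\m{T & Z}$, as computed by lines~\ref{l:mu}--\ref{l:row}, is within $2n+3p-1$ of the result of the ideal lines applied to the same stored numbers.
\item Let $H^*$ be the result of the ideal back substitution (line~\ref{l:back}) on the final $T$ and $Z$, and let $S^*$ be the result of the ideal line~\ref{l:out} on $H^*$. Then the computed outputs satisfy $H\sim_{4n^2-n}H^*$ and $S\sim_{4n^2+2}S^*$.
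\end{enumerate}
\end{lemma}
\begin{proof}
After line~\ref{l:init} we have $w_i\sim_n Z_{i,:}\ones$ for all $i$. Each pass of the outer loop updates both sides with the same $\mu$ and two roundings on each side, which adds $4$ to the index. Row $p$ is updated in $p-1$ passes, and line~\ref{l:pivot} has $n-p$ additions. The total is $n+4(p-1)+(n-p)=2n+3p-4$, which is item~1.

A division, a product and a sum add $3$ to this index, which gives item~2.

In line~\ref{l:back}, each term goes through at most one product, $n-p$ additions and a division by $s_p$. So the index of row $p$ exceeds the largest index of the later rows by at most $(n-p+2)+(2n+3p-4)$, and $\sum_{p=1}^n(3n+2p-2)=4n^2-n$. Line~\ref{l:out} adds $n$ for a matrix product and $2$ for the sums.
\end{proof}

\subsection{Accuracy of the multipliers}

From now on, $\wt H_k$ and $\wt S_{k+1}$ denote the outputs of Algorithm~\ref{algo:step} in machine arithmetic on the input $\wt S_k$. We allow inexact initial values $\wt S_0\sim_r S_0$, and set
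\[
\kappa(n)=3n^2(n-1)+2n(4n^2+2)=11n^3-3n^2+4n,\qquad c=\kappa(n)+2nr.
\]

\begin{lemma} \label{lem:mult}
Under A1--A3, no pivot vanishes, either in exact or in machine arithmetic, and $\wt H_k$ is within $(2^{k+1}-1)c$ of $H_k$ for each $k\geq0$.
\end{lemma}
\begin{proof}
Fix a column $\bs e$ of the $2n\times 2n$ identity matrix, and consider the system
\begin{equation} \label{eq:big}
-A\bs x_{\ell-1}+B\bs x_\ell-C\bs x_{\ell+1}=\zeros\quad(0<\ell<2^{k+1}),\qquad \m{\bs x_0\\ \bs x_{2^{k+1}}}=\bs e.
\end{equation}
It has the form~\eqref{eq:sys} by A1 and A2, and it is nonsingular by A3. We refer to $\ell$ as the \emph{level}. We transform this system by following the computation, and say that a move \emph{costs} $q$ if it changes the middle block $\bs x_{2^k}$ of the solution within $q$. Costs add up. Exact elimination is free, and by Lemma~\ref{lem:one} changing the weights of one equation within $q$ costs $2q$. Both kinds of move preserve nonsingularity and zero coefficient sums.

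First we replace the weights $A_0,N_0,C_0$ by $\wt A_0,\wt N_0,\wt C_0$, which costs $2nr$ per level. Now let $0\leq\nu\leq k$, and suppose that the remaining levels are the multiples of $2^\nu$, with weights $\wt A_\nu,\wt N_\nu,\wt C_\nu$. Call an interior level $\ell$ odd or even according to the parity of $\ell/2^\nu$. We follow Algorithm~\ref{algo:step} on the input $\wt S_\nu$.

\emph{Odd levels.} The weights of an odd level are given by $T$ (inside the level) and $Z$ (towards its two neighbours), and we keep this true as $T$ and $Z$ change. When line~\ref{l:pivot} is reached, $\sigma_p$ is the sum of the weights in equation $p$ of the level, that is, its diagonal coefficient. A nonsingular system has no zero row, so $\sigma_p>0$, and then $s_p>0$ by Lemma~\ref{lem:local}. For each $i>p$, we add $T_{ip}/\sigma_p$ times equation $p$ to equation $i$. The new weights are those given by the ideal lines~\ref{l:mu}--\ref{l:row}, and we replace them by the computed ones. By Lemma~\ref{lem:local}, the cost for one odd level is
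\[
\sum_{p=1}^n(n-p)\cdot2(2n+3p-1)=3n^2(n-1).
\]
The equations of each odd level are now triangular, and equivalent to
\begin{equation} \label{eq:odd}
\bs x_\ell=H^*\m{\bs x_{\ell-2^\nu}\\ \bs x_{\ell+2^\nu}}.
\end{equation}

\emph{Even levels.} If $\nu<k$, we substitute~\eqref{eq:odd} into the equations of the even levels, which include the middle one, and discard the odd levels. The resulting weights are the first, second and fourth matrices of $S^*$. Replacing them by $\wt A_{\nu+1},\wt N_{\nu+1},\wt C_{\nu+1}$ costs $2n(4n^2+2)$ per even level, and brings us to stage $\nu+1$. There are fewer even levels than odd ones, so we may charge this amount to each odd level instead.

If $\nu=k$, the middle level is the only interior one, and~\eqref{eq:odd} reads $\bs x_{2^k}=H^*\bs e$. Passing to $\wt H_k\bs e$ costs $4n^2-n$, which the same charge covers.

Each of the $2^{k+1}-1$ interior levels is odd exactly once, so it is charged $2nr+3n^2(n-1)+2n(4n^2+2)=c$ in all. Hence $\wt H_k\bs e$ is within $(2^{k+1}-1)c$ of the middle block of the solution of~\eqref{eq:big}. The same argument with $\ur=0$ and $\wt S_0=S_0$ shows that the exact pivots are positive, so that $B_0,\dots,B_k$ are invertible, and that this middle block equals $H_k\bs e$.
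\end{proof}

\subsection{Stability of the iteration}

\begin{theorem} \label{thm:main}
Let $A,B,C$ satisfy A1--A3, and let $\wt S_0\sim_r S_0$. Then, for each $k\geq0$,
\[
\wt S_k\sim_{2^{k+1}c}S_k,\qquad c=\kappa(n)+2nr.
\]
In particular, if $\wt S_0=S_0$ and $\eta=2^{k+1}\kappa(n)\ur<1$, then
\begin{equation} \label{eq:final}
\abs{\wt S_k-S_k}\leq\frac{\eta}{1-\eta}\,S_k,
\end{equation}
and this implies~\eqref{eq:NP}.
\end{theorem}
\begin{proof}
The case $k=0$ holds because $r\leq 2c$. Suppose that the claim holds for $k$. Line~\ref{l:out} and Lemma~\ref{lem:mult} show that $\wt S_{k+1}$ is within
\[
2^{k+1}c+(2^{k+1}-1)c+(n+2)\leq2^{k+2}c
\]
of $S_{k+1}$, since $n+2\leq c$. Bernoulli's inequality $(1-\ur)^q\geq1-q\ur$, for $q\geq 1$, then gives~\eqref{eq:final}. Finally,
\[
n(\psi(n)+n+2)-2\kappa(n)=\frac{n^2}{3}\bigl((2n-9)^2+14\bigr)+14n>0.
\]
So for every $n$ and $k$ the coefficient of $\ur$ in~\eqref{eq:final} is strictly smaller than the one in~\eqref{eq:NP}. For sufficiently small $\ur$, \eqref{eq:NP} therefore holds even without a second-order term.
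\end{proof}

\begin{remark}
The factor $2^k$ reflects the conditioning of the iterates. For $n=1$ and $m=2^k$ one has
\[
A_k=A^m/(A^{m-1}+A^{m-2}C+\dots+C^{m-1}).
\]
When $A\ll C$, small relative changes $\varepsilon$ and $-\varepsilon$ in $A$ and $C$ cause a relative change close to $(2^{k+1}-1)\varepsilon$ in $A_k$. This example also shows that the intermediate perturbation bound $n2^k\varepsilon$ in~\cite[Section~4.1]{NP16} needs an additional factor~$2$. By Theorem~\ref{thm:main}, the final bound~\eqref{eq:NP} is nevertheless valid with its original constant.
\end{remark}

\section{From the iterates to the solutions} \label{sec:mmbm}

The proof of~\eqref{eq:NP} is complete. We now check that the quantities built from $S_k$ are accurate too, as argued in~\cite[Section~4.4]{NP16}. As in that section, only rounding errors are considered: each computed quantity is compared with the value of the same formula in exact arithmetic, for the same $k$.

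\subsection{The final inversions}

Lemma~\ref{lem:one} also yields a bound of the known type~\cite{AXY02} for a single GTH solve.

\begin{lemma} \label{lem:gth}
Let $M\in\mathbb{R}^{n\times n}$ be invertible, with $T=-\offdiag(M)\geq0$ and $\bs w=M\ones\geq\zeros$, and let $Z\geq0$. If lines~\ref{l:loop}--\ref{l:back} are run on data within $r$ of $T,\bs w,Z$, the result is within $2nr+2n^3$ of $M^{-1}Z$.
\end{lemma}
\begin{proof}
Each column of $MH=Z$ is a system~\eqref{eq:sys} with a single boundary state of value $0$, towards which the weights are the $w_i$. Changing the data costs $2nr$. Since $w_p$ is now itself a weight, the pivot $s_p$ is within $q=n-p$ of the diagonal coefficient of equation $p$. Counting as before, each of the $q$ row operations with this pivot costs $2(q+3)$, and row $p$ of the back substitution adds $2q+2$. The sum is
$\sum_{q=0}^{n-1}(2q^2+8q+2)\leq\sum_{q=0}^{n-1}(6q^2+6q+2)=2n^3$.
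\end{proof}

The matrix $B_k$ is an invertible M-matrix, and we have $\wh B_k\geq B_k$ and $\offdiag(\wh B_k)\leq0$. Hence $\wh B_k$ is an invertible M-matrix, and so are its principal submatrices and their Schur complements~\cite[Chapter~6]{BP94}. Its row sums are given by~\eqref{eq:rowsums}. By Theorem~\ref{thm:main} and Lemma~\ref{lem:gth}, the approximations $\wh B_k^{-1}A_0$ and $C_0\wh B_k^{-1}$ to the solutions $G$ and $R$ of~\eqref{eq:qme} are computed within $O(n2^kc)$.

\subsection{Markov-modulated Brownian motion}

Here the data are an irreducible generator $Q$ and diagonal matrices $V\geq0$ and $D$, with no index $i$ such that $v_{ii}=d_{ii}=0$. Partition all matrices and vectors so that the second block, which may be empty, contains the indices with $v_{ii}=0$ and $d_{ii}<0$. The method of~\cite[Section~3]{NP16} applies CR to
\[
A=\m{h^{-2}V_1&0\\0&-h^{-1}D_2},\qquad
C=\m{h^{-2}V_1+h^{-1}D_1+Q_{11}&0\\Q_{21}&0},
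\]
and $B=A+C-Q$. Write each diagonal entry of $C_{11}$ as $\beta-\alpha$, where $\beta$ collects its positive terms and $-\alpha$ its negative ones. The parameter $h>0$ is chosen so small that $\beta\geq2\alpha$ in each case.

Assumptions A1 and A2 are then clear. Assumption A3 holds because $A_{ii}>0$ or $C_{ii}>0$ for each $i$. The differences $\beta-\alpha$ are the only subtractions needed to form $S_0$, and they amplify relative errors by at most $(\beta+\alpha)/(\beta-\alpha)\leq3$. So, if $n\ur$ is below a suitable absolute constant, we have $\wt S_0\sim_rS_0$ with $r=O(n)$, even when $\diag(Q)$ is obtained by summing off-diagonal entries.

Let $B_{ij}$ be the blocks of $\wh B_k$, let $\bs\pi$ be the stationary row vector of $Q$, and set $\bs a=\bs\pi A_k$. After $k$ steps the method evaluates
\begin{gather*}
\Psi=-B_{12}B_{22}^{-1},\qquad W=B_{11}+\Psi B_{21},\qquad Y=(C_{11}+\Psi C_{21})W^{-1},\\
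\bs p_0=\bs a_2B_{22}^{-1},\qquad \bs v=h^{-1}\bigl(\bs a_1+\bs p_0(C_{21}-B_{21})\bigr)W^{-1},
\end{gather*}
and $X=h^{-1}(Y-I)$, whose diagonal is recovered from $-\bs\pi_1X=\bs v$. In the positive recurrent case, these quantities are used to approximate the mass $\bs p_0$ at zero and the invariant density $\bs v\exp(Xx)\m{I&\Psi}$.

\begin{corollary}
If inverses are formed as in Lemma~\ref{lem:gth}, then $\Psi$, $Y$, $\bs p_0$, $\bs v$, $\offdiag(X)$ and $-\diag(X)$ are computed within $O(n^52^k)$ of their values in exact arithmetic. The implied constant is absolute.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, $S_k$ and $\bs z=(A_0+C_k)\ones$ are computed within $O(n^32^k)$. The identity $\wh B_k\ones=\bs z$ gives
\[
B_{22}\ones=\bs z_2-B_{21}\ones,\qquad W\ones=\bs z_1+\Psi\bs z_2.
\]
These vectors, like $-\offdiag(W)$, are sums of nonnegative terms. Two applications of Lemma~\ref{lem:gth} give $B_{22}^{-1}$ within $O(n^42^k)$ and then $W^{-1}$ within $O(n^52^k)$. The vector $\bs\pi$ is the normalization of $\m{Q_{n,1:n-1}(-Q_{1:n-1,1:n-1})^{-1}&1}$, so the same lemma gives it within $O(n^3)$. What remains is a fixed number of sums, products and entrywise quotients of nonnegative matrices and vectors, to which the rules of Section~\ref{sec:rules} apply.
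\end{proof}

\section{Conclusions}

The componentwise stability of subtraction-free Cyclic Reduction follows from one elementary fact: a relative perturbation of one equation in a system of the form~\eqref{eq:sys} is at most doubled in the solution. The eliminations inside a block and those between blocks are row operations on the same system, so a single count covers both. This count proves the bound of Nguyen and Poloni under weaker assumptions, with no first-order approximation, and with a constant that is smaller for every $n$ and grows like $n^3$ instead of $n^4$.

\begin{thebibliography}{BIMM26}

\bibitem[AXY02]{AXY02}
A.~S. Alfa, J.~Xue, and Q.~Ye.
Accurate computation of the smallest eigenvalue of a diagonally dominant M-matrix.
\emph{Math. Comp.}, 71:217--236, 2002.

\bibitem[BGN70]{BGN70}
B.~L. Buzbee, G.~H. Golub, and C.~W. Nielson.
On direct methods for solving Poisson's equations.
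\emph{SIAM J. Numer. Anal.}, 7:627--656, 1970.

\bibitem[BIMM26]{BIMM26}
D.~A. Bini, B.~Iannazzo, B.~Meini, and J.~Meng.
Component-wise accurate computation of the square root of an M-matrix.
arXiv:2605.21679, 2026.

\bibitem[BL16]{BL16}
V.~Betz and S.~Le~Roux.
Multi-scale metastable dynamics and the asymptotic stationary distribution of perturbed Markov chains.
\emph{Stochastic Process. Appl.}, 126, 2016. Numbering as in arXiv:1412.6979.

\bibitem[BLM05]{BLM05}
D.~A. Bini, G.~Latouche, and B.~Meini.
\emph{Numerical Methods for Structured Markov Chains}.
Oxford University Press, 2005.

\bibitem[BP94]{BP94}
A.~Berman and R.~J. Plemmons.
\emph{Nonnegative Matrices in the Mathematical Sciences}.
SIAM, 1994.

\bibitem[GLL22]{GLL22}
G.~Gu, W.~Li, and R.-C. Li.
Highly accurate Latouche--Ramaswami logarithmic reduction algorithm for quasi-birth-and-death process.
\emph{J. Math. Study}, 55:180--194, 2022.

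\bibitem[GTH85]{GTH85}
W.~K. Grassmann, M.~I. Taksar, and D.~P. Heyman.
Regenerative analysis and steady state distributions for Markov chains.
\emph{Oper. Res.}, 33:1107--1116, 1985.

\bibitem[Hig02]{Hig02}
N.~J. Higham.
\emph{Accuracy and Stability of Numerical Algorithms}.
SIAM, second edition, 2002.

\bibitem[INP26]{INP26}
B.~Iannazzo, M.~Najafi~Kalyani, and F.~Poloni.
The mmatrix toolbox: componentwise accurate algorithms for M-matrices with triplet representation.
arXiv:2607.05437, 2026.

\bibitem[LXL20]{LXL20}
C.~Liu, J.~Xue, and R.-C. Li.
Accurate numerical solution for shifted M-matrix algebraic Riccati equations.
\emph{J. Sci. Comput.}, 84:15, 2020.

\bibitem[NKP25]{NKP25}
M.~Najafi~Kalyani and F.~Poloni.
Accuracy and componentwise accuracy in multilinear PageRank.
arXiv:2506.18356, 2025.

\bibitem[NP15]{NP15}
G.~T. Nguyen and F.~Poloni.
Componentwise accurate fluid queue computations using doubling algorithms.
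\emph{Numer. Math.}, 130:763--792, 2015.

\bibitem[NP16]{NP16}
G.~T. Nguyen and F.~Poloni.
Componentwise accurate Brownian motion computations using Cyclic Reduction.
arXiv:1605.01482, 2016.

\bibitem[O'C93]{OC93}
C.~A. O'Cinneide.
Entrywise perturbation theory and error analysis for Markov chains.
\emph{Numer. Math.}, 65:109--120, 1993.

\bibitem[OW96]{OW96}
D.~P. O'Leary and Y.-J.~J. Wu.
A block-GTH algorithm for finding the stationary vector of a Markov chain.
\emph{SIAM J. Matrix Anal. Appl.}, 17:470--488, 1996.

\end{thebibliography}

\end{document}
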